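\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\mb}{\mathbf{b}}
\newcommand{\mbt}{\widetilde{\mathbf{b}}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Eigenvalues of hyperbolic magnetic bottles:\\
a short proof of the Morame--Truc estimate%
\thanks{\textsl{Keywords}: magnetic Laplacian, counting function,
Landau levels, coherent states.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morame and Truc bounded from both sides the eigenvalue counting function of a
magnetic Laplacian on the hyperbolic plane whose field grows at infinity.
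We give a short proof of their theorem. It uses no partition and no boundary
value problem, and it produces smaller error terms.
\end{abstract}

\section{Introduction}

This note concerns the number $N(\lambda)$ of eigenvalues below $\lambda$ of
\[
-\Delta_A=y^2(D_x-A_1)^2+y^2(D_y-A_2)^2,\qquad D=-i\partial,
\]
on the hyperbolic plane $\bH$, when the spectrum is made discrete by the growth
of the magnetic field. Such an operator is called a magnetic bottle \cite{AHS}.

For bottles in $\bR^d$, the asymptotics of $N(\lambda)$ are due to Colin de
Verdi\`ere \cite{Col}. Morame and Truc \cite{MT} adapted his method to $\bH$
and obtained Theorem~\ref{main} below, which they later extended to
geometrically finite surfaces \cite{MT2}. Theirs is the only proof of this
theorem that we know. It tiles $\bH$ by rectangles whose size varies with the
field, and enlarges them to carry a partition of unity. It also needs estimates
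for the Dirichlet problem with constant field in a rectangle: two derived from
the density of states, and one of Weyl type for the region where the field is
weak.

We avoid these steps by estimating first the Riesz mean
$\int_0^\lambda N(t)\,dt$. This quantity can be localized by averaging one
radial cut-off over all centres. The radius is $\lambda^{-3/8}$ everywhere, and
weak and strong fields are treated together. The lower bound then comes from
Parseval's identity and the upper bound from Bessel's inequality. The only
spectral information used is that a Landau level of the flat plane has constant
density. The error is a shift $O(\lambda^{3/4})$ of the energy, small enough
for a difference quotient to return the theorem in its whole range of exponents.

The tools are known ones. The averaging is the method of coherent states (see
\cite{Ber} and \cite[Chapter 12]{LL}). Localized Landau levels were used in
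this way by Lieb, Solovej and Yngvason \cite{LSY}, and for variable fields by
Erd\H{o}s and Solovej \cite{ES}, to find the leading term of eigenvalue sums in
Euclidean space. Bessel's inequality is combined with the density of a Landau
level as in \cite{ELV}. For the passage from eigenvalue sums to counting
functions, see \cite{ELSS,Fra}. Section~\ref{bottle} is the standard argument of
\cite{AHS}, also used in \cite{MT}, and Lemma~\ref{flat} is our version of the
freezing of coefficients in \cite{Col,MT}. Our contribution is to observe that
these tools, used at a single scale, give the full quantitative theorem. None
of the results of these papers is assumed.

\medskip
We now fix the notation. The half-plane $\bH=\bR\times\,]0,+\infty[$ carries the
metric $g=y^{-2}(dx^2+dy^2)$ and the area $dv=y^{-2}dx\,dy$. The potential
$A=A_1dx+A_2dy$ is real and of class $C^2$, and
\[
dA=\mbt\,dv,\qquad \mbt=y^2(\partial_xA_2-\partial_yA_1),\qquad \mb=|\mbt|.
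\]
The self-adjoint operator $-\Delta_A$ on $L^2(\bH,dv)$ is defined by closing,
from $C_0^\infty(\bH)$, the form
\[
q(u)=\int_\bH|i\,du+uA|_g^2\,dv
=\int_\bH\bigl(|(D_x-A_1)u|^2+|(D_y-A_2)u|^2\bigr)\,dx\,dy .
\]
(It is the only self-adjoint realization \cite{Shu}.) The form domain lies in
$H^1_{\rm loc}$ and contains all compactly supported $H^1$ functions. We write
$t_+=\max(t,0)$ and $\bN=\{0,1,\dots\}$.

\section{Constant fields on the flat plane}

For $\beta>0$, let $L_\beta=D_x^2+(D_s-\beta x)^2$ on $L^2(\bR^2,dx\,ds)$, and
let $q_\beta$ be its quadratic form. We recall Landau's description of this
operator.

\begin{lemma}\label{landau}
There is an orthonormal basis $(e_{k,n})_{k,n\in\bN}$ of $L^2(\bR^2)$, made of
smooth functions, such that
\begin{equation}\label{density}
L_\beta e_{k,n}=E_k\,e_{k,n},\quad E_k=(2k+1)\beta,
\qquad\text{and}\qquad \sum_n|e_{k,n}|^2\equiv\frac{\beta}{2\pi}.
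\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform in $s$ turns $L_\beta$ into the harmonic oscillators
$D_x^2+\beta^2(x-\xi/\beta)^2$, $\xi\in\bR$. They have eigenvalues $E_k$ and
real normalized eigenfunctions $h_k(x-\xi/\beta)$. So $L^2(\bR^2)$ is the sum
of the eigenspaces $\ker(L_\beta-E_k)$, whose projections have the kernels
\[
\Pi_k(x,s;x',s')=\frac1{2\pi}\int_\bR e^{i\xi(s-s')}\,
h_k(x-\xi/\beta)\,h_k(x'-\xi/\beta)\,d\xi .
\]
Choose an orthonormal basis of each eigenspace; its elements are smooth by
ellipticity. By Parseval's identity,
$\sum_n|e_{k,n}(m)|^2=\|\Pi_k(m;\cdot)\|^2=\Pi_k(m;m)=\beta/2\pi$.
\end{proof}

Accordingly we set, for $\beta>0$ and $\mu\in\bR$,
\begin{align*}
\nu(\mu,\beta)&=\frac{\beta}{2\pi}\,\sharp\{k\in\bN:\ (2k+1)\beta<\mu\},\\
p(\mu,\beta)&=\int_{-\infty}^\mu\nu(t,\beta)\,dt
=\frac{\beta}{2\pi}\sum_k(\mu-E_k)_+ .
\end{align*}
Since $|\nu(\mu,\beta)-\mu_+/4\pi|\le\beta/4\pi$, both functions have limits as
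$\beta\to0$, and as in \cite{MT2} we put $\nu(\mu,0)=\mu_+/4\pi$. With
$p(\mu,0)=\mu_+^2/8\pi$, the function $p(\mu,\cdot)$ is continuous on
$[0,+\infty[$. Both $\nu$ and $p$ are nonnegative and nondecreasing in $\mu$,
and they vanish when $\beta\ge\mu$.

\section{Magnetic bottles and compactness of the resolvent}\label{bottle}

From now on we make the two assumptions of \cite{MT}:
\begin{equation}\label{hyp}
\mb(m)\to+\infty\ \text{ as }\ \dist(m,(0,1))\to+\infty,
\qquad |d\mbt|_g\le C_0(\mb+1).
\end{equation}
The second one says that $\ln(\mb+1)$ is $C_0$-Lipschitz, so that
\begin{equation}\label{slow}
\mb(m)+1\le e^{C_0\dist(m,m')}\,(\mb(m')+1),\qquad m,m'\in\bH .
\end{equation}
Integration by parts shows that
\[
\int_\bH|(D_x-A_1)u\pm i(D_y-A_2)u|^2\,dx\,dy=q(u)\mp\int_\bH\mbt\,|u|^2\,dv
\]
for $u\in C_0^\infty(\bH)$, hence for compactly supported $u\in H^1$. For such
$u$,
\begin{equation}\label{comm}
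q(u)\ge\int_\bH\mb\,|u|^2\,dv
\quad\text{if $\mbt$ has constant sign on the support of $u$.}
\end{equation}

\begin{proposition}\label{compact}
The operator $-\Delta_A$ has compact resolvent, and its lowest eigenvalue is
positive.
\end{proposition}

\begin{proof}
The complement of a large disc is connected and contains no zero of $\mbt$, so
$\mbt$ has constant sign there. Take a smooth $\psi$, $0\le\psi\le1$, supported
in this complement and equal to $1$ outside a compact set. For
$u\in C_0^\infty(\bH)$, \eqref{comm} gives
\[
\int_\bH\mb\,|u|^2dv\le q(\psi u)+c\|u\|^2\le2q(u)+c'\|u\|^2 .
\]
The resulting bound extends to the form domain. As $\mb\to+\infty$, Rellich's
theorem shows that this domain embeds compactly in $L^2(\bH)$. Finally, if
$q(u)=0$ then $du=iuA$, so $|u|^2$ is constant, and $u=0$ because $\bH$ has
infinite area.
\end{proof}

We denote by $0<\lambda_1\le\lambda_2\le\cdots$ the eigenvalues, by $(u_j)$ an
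orthonormal basis of corresponding eigenfunctions, and we put
$N(\lambda)=\sharp\{j:\lambda_j<\lambda\}$.

\section{Asymptotics of the counting function}

\subsection{Statement of the theorem}

\begin{theorem}[Morame and Truc \cite{MT}]\label{main}
Assume \eqref{hyp}. Then $-\Delta_A$ has compact resolvent, and for each
$\delta\in\,]\frac13,\frac25[$ there is $C>0$ such that, for all $\lambda>0$,
\[
N^-_C(\lambda)\le N(\lambda)\le N^+_C(\lambda),
\]
where
\[
N^\pm_C(\lambda)=\int_\bH\Bigl(1\pm\frac{C}{(\mb+1)^{(2-5\delta)/2}}\Bigr)\,
\nu\Bigl(\lambda(1\pm C\lambda^{1-3\delta})-\frac14,\ \mb\Bigr)\,dv .
\]
\end{theorem}

Put $N_0(\lambda)=\int_\bH\nu(\lambda,\mb)\,dv$. This function is finite by
\eqref{hyp}, nondecreasing, and tends to $+\infty$. We shall compare the
primitives of $N$ and $N_0$, namely
\[
R(\lambda)=\sum_j(\lambda-\lambda_j)_+
\qquad\text{and}\qquad
R_0(\lambda)=\int_\bH p(\lambda,\mb)\,dv .
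\]

\begin{proposition}\label{riesz}
There are $K$ and $\lambda_0$, depending only on $C_0$, such that
\[
R_0(\lambda-K\lambda^{3/4})\le R(\lambda)\le R_0(\lambda+K\lambda^{3/4})
\qquad\text{for }\lambda\ge\lambda_0 .
\]
\end{proposition}

We prepare the localization in \S\ref{prep}, prove the two bounds of the
proposition in \S\ref{bounds}, and deduce the theorem in \S\ref{end}.

\subsection{Localization in small discs}\label{prep}

In \S\ref{prep} and \S\ref{bounds}, $\lambda$ is large in terms of $C_0$, and
$c$ stands for constants depending only on $C_0$. We put
\[
r=\lambda^{-3/8}\le\tfrac18,\qquad \Omega_z=\{m\in\bH:\ \dist(z,m)\le r\}.
\]

\subsubsection{Coordinates and gauge}\label{coord}

Fix $z\in\bH$ and a number $\beta$ with
\begin{equation}\label{zbeta}
\mb(z)\le2\lambda,\qquad \mb(z)<\beta\le\mb(z)+1 .
\end{equation}
We shall let $\beta\to\mb(z)$ in the end; this serves only to include the case
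$\mb(z)=0$.

After an isometry of $\bH$, which may reverse the orientation, we have
$z=(0,1)$ and $\mbt(z)\ge0$. In the coordinates $x$ and $s=1-1/y$,
\begin{equation}\label{metric}
dv=dx\,ds,\qquad g=(1-s)^2dx^2+(1-s)^{-2}ds^2 .
\end{equation}
On $\Omega_z$ we have $|x|\le\sinh r$ and $|s|\le e^r-1$, so $\Omega_z$ lies in
the square $Q=\,]-2r,2r[^2$. Since $dA=\mbt\,dx\wedge ds$, there is a real
$\varphi\in C^2(Q)$ such that
\[
A=(\beta x+a)\,ds+d\varphi\ \text{ on }Q,\qquad
a(x,s)=\int_0^x\bigl(\mbt(t,s)-\beta\bigr)\,dt .
\]
We identify a function $u$ on $\bH$ supported in $\Omega_z$ with the function
$f=e^{-i\varphi}u$ of $(x,s)$, extended by zero to $\bR^2$, and we write $q(f)$
for $q(u)$. This identification preserves scalar products and commutes with
multiplication by cut-off functions.

\begin{lemma}\label{flat}
There is $C_1$, depending only on $C_0$, such that, with
$\varepsilon=C_1\lambda^{-1/4}$, every $f\in H^1$ supported in $\Omega_z$
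satisfies
\[
q(f)\le(1+\varepsilon)\,q_\beta(f)+\varepsilon\lambda\|f\|^2,\qquad
q_\beta(f)\le(1+\varepsilon)\,q(f)+\varepsilon\lambda\|f\|^2 .
\]
\end{lemma}

\begin{proof}
A segment from $z$ to a point of $Q$ has hyperbolic length at most $4r$. By
\eqref{hyp}, \eqref{slow} and \eqref{zbeta}, we get on $Q$
\[
|\mbt-\beta|\le c\,r\lambda,\qquad\text{hence}\qquad
|a|\le c\,r^2\lambda=c\lambda^{1/4}.
\]
Let $X=(D_xf,(D_s-\beta x)f)$ and $Y=(0,af)$, in $L^2(\bR^2)^2$. Then
$q_\beta(f)=\|X\|^2$ and $\|Y\|^2\le c\lambda^{1/2}\|f\|^2$. By \eqref{metric},
each of $q(f)$ and $\|X-Y\|^2$ is at most $1+cr$ times the other. Now use
\[
\|X-Y\|^2\le(1+t)\|X\|^2+(1+t^{-1})\|Y\|^2,\qquad t=\lambda^{-1/4}\ge r,
\]
and the same inequality with $X$ and $X-Y$ exchanged.
\end{proof}

\subsubsection{A moving cut-off}

For every $z\in\bH$ let $\chi_z(m)=\gamma\,(r-\dist(z,m))_+$, where $\gamma>0$
is chosen so that $\|\chi_z\|=1$. By homogeneity, neither $\gamma$ nor
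$\kappa=\int_\bH|d\chi_z|_g^2\,dv$ depends on $z$. A disc of radius $r$ has area
$V(r)=4\pi\sinh^2(r/2)$. From $\kappa=\gamma^2V(r)$ and
$1\ge\gamma^2(r/2)^2V(r/2)$ we get
\[
\kappa\le20\,r^{-2}=20\,\lambda^{3/4}.
\]
Both $\chi_z(m)$ and $|d\chi_z(m)|_g$ are symmetric in $(z,m)$. Hence, for all
$m$,
\begin{equation}\label{average}
\int_\bH\chi_z(m)^2\,dv(z)=1,\qquad \int_\bH|d\chi_z(m)|_g^2\,dv(z)=\kappa .
\end{equation}

With $d_A=d-iA$ and $\chi$ real and Lipschitz, the product rule gives
\[
|d_A(\chi u)|^2=\operatorname{Re}\langle d_Au,d_A(\chi^2u)\rangle
+|d\chi|^2|u|^2 .
\]
Integrating this for an eigenfunction, we obtain the usual localization formula
\begin{equation}\label{ims}
q(\chi_zu_j)=\int_\bH\bigl(\lambda_j\chi_z^2+|d\chi_z|_g^2\bigr)|u_j|^2\,dv .
\end{equation}

For $z$ and $\beta$ as in \eqref{zbeta}, put $f_{k,n}=\chi_ze_{k,n}$. By
\S\ref{coord} these are also functions on $\bH$, and
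\begin{equation}\label{transfer}
\langle\chi_zu_j,e_{k,n}\rangle_{L^2(\bR^2)}
=\langle u_j,f_{k,n}\rangle_{L^2(\bH)} .
\end{equation}
The flat version of \eqref{ims} is
$q_\beta(f_{k,n})=\int(E_k\chi_z^2+|\nabla\chi_z|^2)|e_{k,n}|^2\,dx\,ds$, and
$|\nabla\chi_z|^2\le2|d\chi_z|^2_g$ by \eqref{metric}, since $|s|\le\frac14$.
Summing over $n$ with \eqref{density}, we find
\begin{equation}\label{sums}
\sum_n\|f_{k,n}\|^2=\frac{\beta}{2\pi},\qquad
\sum_nq_\beta(f_{k,n})\le\frac{\beta}{2\pi}\,(E_k+2\kappa).
\end{equation}

\subsection{Lower and upper bounds for the Riesz mean}\label{bounds}

We may assume $\varepsilon\le1$. Put
$\mu_\pm=\lambda\pm2(\varepsilon\lambda+\kappa)$. We show that
$R_0(\mu_-)\le R(\lambda)\le R_0(\mu_+)$, which proves Proposition~\ref{riesz}
with $K=2C_1+40$.

\subsubsection{The lower bound}

By \eqref{average},
\[
R(\lambda)=\int_\bH I(z)\,dv(z),\qquad
I(z)=\sum_j(\lambda-\lambda_j)_+\|\chi_zu_j\|^2 .
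\]
It is enough to check that $I(z)\ge p(\mu_-,\mb(z))$. If $\mb(z)>2\lambda$, the
right side is zero. Otherwise take $\beta$ as in \eqref{zbeta}. Parseval's
identity in $L^2(\bR^2)$ and \eqref{transfer} give
\[
I(z)=\sum_kI_k,\qquad
I_k=\sum_n\sum_j(\lambda-\lambda_j)_+|\langle u_j,f_{k,n}\rangle|^2\ge0 .
\]
Using $(\lambda-\lambda_j)_+\ge\lambda-\lambda_j$, then Lemma~\ref{flat} and
\eqref{sums}, we also have
\begin{align*}
I_k&\ge\sum_n\bigl(\lambda\|f_{k,n}\|^2-q(f_{k,n})\bigr)\\
&\ge\frac{\beta}{2\pi}
\bigl((1-\varepsilon)\lambda-(1+\varepsilon)(E_k+2\kappa)\bigr)
\ \ge\ (1+\varepsilon)\,\frac{\beta}{2\pi}\,(\mu_--E_k).
\end{align*}
Thus $I_k\ge\frac{\beta}{2\pi}(\mu_--E_k)_+$, and $I(z)\ge p(\mu_-,\beta)$. Let
$\beta\to\mb(z)$. \qed

\subsubsection{The upper bound}

By \eqref{average} and \eqref{ims},
$\int_\bH q(\chi_zu_j)\,dv(z)=\lambda_j+\kappa$. Therefore
\[
R(\lambda)=\int_\bH J(z)\,dv(z),\qquad
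J(z)=\sum_{\lambda_j<\lambda}
\bigl((\lambda+\kappa)\|\chi_zu_j\|^2-q(\chi_zu_j)\bigr).
\]
It is enough to check that $J(z)\le p(\mu_+,\mb(z))$. If $\mb(z)>2\lambda$, then
\eqref{slow} gives $\mb\ge e^{-C_0r}(2\lambda+1)-1\ge\lambda+\kappa$ on
$\Omega_z$, as $\lambda$ is large. In particular $\mbt$ has constant sign there,
and $J(z)\le0$ by \eqref{comm}. Otherwise take $\beta$ as in \eqref{zbeta}. We
use in turn Lemma~\ref{flat}, \eqref{transfer}, Bessel's inequality for the
$u_j$, and \eqref{sums}:
\begin{align*}
(1+\varepsilon)J(z)
&\le\sum_{\lambda_j<\lambda}\bigl(\mu_+\|\chi_zu_j\|^2-q_\beta(\chi_zu_j)\bigr)\\
&=\sum_{k,n}(\mu_+-E_k)\sum_{\lambda_j<\lambda}|\langle u_j,f_{k,n}\rangle|^2\\
&\le\sum_{k,n}(\mu_+-E_k)_+\|f_{k,n}\|^2\ =\ p(\mu_+,\beta).
\end{align*}
Since $p\ge0$, we get $J(z)\le p(\mu_+,\beta)$. Let $\beta\to\mb(z)$. \qed

\subsection{Proof of Theorem \ref{main}}\label{end}

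Compactness was proved in Proposition~\ref{compact}. Let
$\theta\in\,]\frac34,1[$, and put $h=\lambda^\theta/2$ and
$\rho=K(2\lambda)^{3/4}$. For large $\lambda$ we have $2\rho+\frac14\le h$, and
Proposition~\ref{riesz} applies at $\lambda$ and at $\lambda\pm h$, with shifts
at most $\rho$. As $N$ and $N_0$ are nondecreasing,
\begin{align*}
hN(\lambda)&\le R(\lambda+h)-R(\lambda)\\
&\le R_0(\lambda+h+\rho)-R_0(\lambda-\rho)\le(h+2\rho)\,N_0(\lambda+h+\rho),\\[4pt]
hN(\lambda)&\ge R(\lambda)-R(\lambda-h)\\
&\ge R_0(\lambda-\rho)-R_0(\lambda-h+\rho)\ge(h-2\rho)\,N_0(\lambda-h).
\end{align*}
So, for large $\lambda$ and with $\eta=8K\lambda^{3/4-\theta}\ge2\rho/h$,
\begin{equation}\label{sharp}
(1-\eta)\,N_0\bigl(\lambda-\lambda^\theta-\tfrac14\bigr)\le N(\lambda)\le
(1+\eta)\,N_0\bigl(\lambda+\lambda^\theta-\tfrac14\bigr).
\end{equation}

Now take $\theta=2-3\delta\in\,]\frac45,1[$ and $\sigma=(2-5\delta)/2>0$. Then
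\[
\theta-\tfrac34-\sigma=\tfrac14-\tfrac\delta2>0 .
\]
Only points with $\mb\le2\lambda$ contribute to the two integrals in
\eqref{sharp}. At those points
$\eta\le(2\lambda+1)^{-\sigma}\le(\mb+1)^{-\sigma}$ once $\lambda$ is large.
Hence there is $\Lambda$ such that
$N_1^-(\lambda)\le N(\lambda)\le N_1^+(\lambda)$ for $\lambda\ge\Lambda$. For
$C\ge1$ we have $N_C^+\ge N_1^+$, and also $N_C^-\le N_1^-$ because
$1-(\mb+1)^{-\sigma}\ge0$. So any $C\ge1$ works for $\lambda\ge\Lambda$.

It remains to enlarge $C$ so as to cover $0<\lambda<\Lambda$. If
$C\ge\Lambda^{1-\theta}$, then $\lambda-C\lambda^\theta\le0$ and
$N_C^-(\lambda)=0$. For $\lambda\le\lambda_1$ we have
$N(\lambda)=0\le N_C^+(\lambda)$. For $\lambda_1<\lambda<\Lambda$,
\[
N_C^+(\lambda)\ge N_0\bigl(C\lambda_1^\theta-\tfrac14\bigr)\ge N(\Lambda)
\ge N(\lambda)
\]
as soon as $C$ is large, since $\lambda_1>0$ and $N_0\to+\infty$. \qed

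\begin{remark}
Estimate \eqref{sharp} is stronger than the theorem. It allows every
$\theta\in\,]\frac34,1[$ instead of $\theta\in\,]\frac45,1[$, and for
$\theta=2-3\delta$ its relative error is $O(\lambda^{-\sigma-1/20})$ instead of
$C(\mb+1)^{-\sigma}$.
\end{remark}

\begin{remark}
In \cite{MT} the density $\nu$ is written as $\mb/2\pi$ times a sum of Heaviside
functions, which is indeterminate on the compact set $Z=\{\mb=0\}$. We have used
the value specified in \cite{MT2}. The theorem also holds if the integrands are
read as $0$ on $Z$. Indeed, $N_1^-$ is unchanged, because its weight vanishes on
$Z$. For large $\lambda$, $N_1^+$ loses $O(\lambda)$, whereas a fixed closed
disc disjoint from $Z$ contributes at least $c\,(C-1)\lambda$ to
$N_C^+-N_1^+$, with $c>0$ independent of $C$ and $\lambda$. A larger $C$
therefore makes up the loss. The argument for bounded $\lambda$ is unchanged.
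\end{remark}

\end{document}
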